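\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\Q{\mathbf{Q}} \def\Z{\mathbf{Z}} \def\F{\mathbf{F}} \def\C{\mathbf{C}}
\def\A{\mathbf{A}} \def\T{\mathbf{T}} \def\OL{\mathcal{O}} \def\m{\mathfrak{m}}
\def\W{\mathcal{W}} \def\Ws{\mathcal{W}^{\mathrm{sub}}} \def\tor{\mathscr{T}}
\def\rbar{\overline{r}} \def\Qbar{\overline{\Q}} \def\kbar{\overline{k}}
\def\eps{\epsilon} \def\Rmin{R^{\mathrm{min}}}
\def\GSp{\mathrm{GSp}} \def\Sp{\mathrm{Sp}} \def\GL{\mathrm{GL}} \def\SL{\mathrm{SL}}
\def\Frob{\mathrm{Frob}} \def\ad{\mathrm{ad}} \def\Sym{\mathrm{Sym}}
\def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}} \def\Tor{\mathrm{Tor}}
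\def\diag{\mathrm{diag}} \def\rank{\operatorname{rank}}

\begin{document}

\title{Minimal modularity lifting in non-regular weight via Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\footnotesize
\maketitle
\tableofcontents
}

\section{Introduction}

Calegari and Geraghty~\cite{CG20} proved a minimal modularity lifting theorem for Siegel modular forms of genus two and non-regular weight $(j,2)$. This paper gives a much shorter proof of their theorem. Here is a typical consequence in characteristic zero.

\begin{theorem}\label{thm:zero}
Let $j$ be even with $4\le j<p-1$, and let $r:G_\Q\to\GSp_4(\Qbar_p)$ be continuous. Assume the following.
\begin{enumerate}
\item $r|G_{\Q_p}$ contains an unramified plane, and inertia acts on the quotient by the $(1-j)$-th power of the cyclotomic character.
\item The reductions $\alpha,\beta$ of the eigenvalues of Frobenius on this plane satisfy
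\begin{equation}\label{eq:generic}
(\alpha^2-1)(\beta^2-1)(\alpha-\beta)(\alpha^2\beta^2-1)\ne0 .
\end{equation}
\item $\rbar(G_{\Q(\zeta_p)})\supset\Sp_4(\F_p)$.
\item At each prime $x\neq p$ inertia acts unipotently, and a generator of its image has as many Jordan blocks in $r$ as in $\rbar$.
\item $\rbar$ is modular of weight $(j,2)$ and minimal level.
\end{enumerate}
Then there is a cuspidal Siegel eigenform of weight $(j,2)$ whose Hecke polynomial at each good prime $x\ne p$ is the characteristic polynomial of $r(\Frob_x)$.
\end{theorem}

The main theorem also accounts for torsion. Let $\OL$ be the ring of integers of a finite extension $E/\Q_p$, with residue field $k$, and let $2\le j<p-1$. Let $\rbar:G_\Q\to\GSp_4(k)$ be ordinary of weight $(j,2)$, with eigenvalues $\alpha,\beta$ satisfying~\eqref{eq:generic}. The remaining hypotheses on $\rbar$, and its minimal deformation ring $\Rmin$, are described in~\S\ref{sec:def}. Let $Y/\OL$ be the Siegel threefold of the level attached to $\rbar$ in~\S\ref{sec:level}, let $X$ be a toroidal compactification, and put
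$$M=e\,H^0(Y,\omega(j,2)\otimes E/\OL)_\m .$$
Here $\m$ is the maximal ideal determined by $\rbar$, and $e=e_{\alpha,\beta}$ is the ordinary projector of~\S\ref{sec:heckep}. We call $\rbar$ \emph{modular of weight $(j,2)$ and minimal level} if $M\ne0$. Let $\T\subset\End_\OL(M)$ be generated by the Hecke operators at the good primes different from $p$.

\begin{theorem}\label{thm:main}
Let $\rbar$ satisfy Assumption~\ref{ass}, and suppose that $M\neq0$. If $j=2$, suppose also that
$$H^2(X,\omega(2,2)(-\infty)_k)_\m=0.$$
Then there is an isomorphism $\Rmin\to\T$ taking characteristic polynomials of Frobenius elements to Hecke polynomials, and $M^\vee$ is free over $\T$.
\end{theorem}

All elements of $M$ are cuspidal (Lemma~\ref{lem:boundary}), so this contains both forms of the main result of~\cite{CG20}, namely Theorems~1.2 and~9.1 there. For $j=2$ the vanishing of $H^2$ is assumed in~\cite{CG20} at every Taylor--Wiles level. We need it only at the minimal level.

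\subsection{Comparison with earlier proofs}
We keep the patching method of~\cite{CG18}. The main difficulty is then to show that the Galois representation over $\T$ contains an unramified plane at $p$. As in the work of Wiese~\cite{Wie} and of Calegari and Geraghty~\cite{CG18} in weight one, this comes down to \emph{doubling}: every non-zero element of $M$ should have a non-zero component for each of the two eigenvalues $\alpha$ and $\beta$ of the operator $U$.

The proof of doubling in~\cite[\S8]{CG20} follows Fourier coefficients around cycles in class groups, in order to place a counterexample in the kernel of one of two theta operators on the Siegel threefold. These operators are shown to be injective by restriction to the $p$-rank one, supersingular and superspecial strata, using local computations of Yamauchi and a vanishing theorem. Boxer, Calegari, Gee and Pilloni~\cite[\S5]{BCGP} found a geometric argument. It studies Hecke correspondences at Klingen and Iwahori level along the non-ordinary divisor, and uses Fourier--Jacobi expansions to exclude forms of negative weight. It is written for weight $(2,2)$ and does not directly give the statement at spherical level; see~\cite[\S1.3]{CG20}. The later classicality theorem of~\cite{BCGP2} concerns eigenforms in characteristic zero.

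We reduce doubling to a theorem of Katz on elliptic modular forms. Suppose that $j>2$. A failure of doubling gives a form $F$ modulo $p$ with $UF=\alpha F$, such that one component $c(n,r,m)$ of its Fourier coefficients vanishes whenever $p$ divides $r$ and $m$ but not $n$. In characteristic~$p$, a Jacobi form whose index is divisible by $p$ can be differentiated in the elliptic variable. Differentiating $p-1$ times shows that, for $p\mid m$,
$$\sum_n\Big(\sum_{p\mid r}c(n,r,m)\Big)q^n$$
is an elliptic modular form of weight $p+1$. It is a series in $q^p$, so it is zero. This leads at once to $UF=0$, a contradiction. Weight $(2,2)$ takes a few more lines. No theta operator on the threefold is involved, and neither are class groups or the supersingular locus.

The use of Fourier--Jacobi coefficients to study Siegel forms modulo $p$ is not new. Weissauer~\cite{Wei} uses indices prime to $p$ to show that there are no regular $1$-forms, and Raum and Richter~\cite{RR} use Jacobi forms to study $U(p)$ congruences. Our Lemma~\ref{lem:jacobi} is a characteristic $p$ counterpart of the Taylor expansions of Eichler and Zagier~\cite[\S3]{EZ}.

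Three other steps differ from~\cite{CG20}.
\begin{enumerate}
\item At Taylor--Wiles primes we use the Iwahori--Hecke algebra modulo $p$, an idea taken from~\cite{KT} and~\cite[\S2.4]{BCGP}. This replaces the induction on the weight with two Hasse invariants in~\cite[\S7.1]{CG20}.
\item We need the cohomology of the boundary only in degree zero, so the spectral sequence of Harris and Zucker is not required.
\item In~\cite[\S7.2]{CG20} the whole localization at $\m$ is shown to be balanced, whereas patching is applied to its image under $e$. A summand of a balanced module need not be balanced, so we treat the image of $e$ directly.
\end{enumerate}
The Galois cohomology in \S\ref{sec:def}, the passage to regular weight in \S\ref{sec:galois} and the comparison of multiplicities in Proposition~\ref{prop:mult} follow the lines of~\cite{CG20}, and through it those of~\cite{GTi,Pil12}.

\subsection{Results quoted}
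No statement of~\cite{CG20} is used. We quote the same foundational results as that paper does: a patching criterion, the vanishing theorem of Lan and Suh, the Galois representations in regular weight, and the description of coherent cohomology over $\C$. Each is stated where it is needed. In particular we rely, as~\cite{CG20} does, on Arthur's classification for $\GSp_4$~\cite{Art,GTa}, whose foundations are discussed in~\cite[\S1.6]{BCGP2}.

\section{Notation}

Throughout, $p\ge5$, and $\varpi$ is a uniformizer of $\OL$. We fix an isomorphism $\Qbar_p\cong\C$ and write $N^\vee=\Hom_\OL(N,E/\OL)$. Theorem~\ref{thm:main} may be checked after a finite extension of $E$, so we assume that $k$ contains the eigenvalues of all elements in the image of $\rbar$.

For a prime $x$ we write $G_x\supset I_x$ for the decomposition and inertia groups, and $\Frob_x$ for a geometric Frobenius element. The cyclotomic character $\eps$ has Hodge--Tate weight $-1$.

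Let $G=\GSp_4$, with similitude $\nu$ and diagonal torus $\tor$. We identify the dual group with $\GSp_4$ by the spin representation, and write $\widehat\tor$ for its diagonal torus. Let $\mu$ be the cocharacter $u\mapsto\diag(u,u,u^{-1},u^{-1})$ of $\widehat\tor$. We also view $\mu$ as a character of $\tor$, and as such it is trivial on the centre.

\section{Commutative algebra}

Let $\Delta$ be a finite abelian $p$-group. A finitely generated $\OL[\Delta]$-module is \emph{balanced} if it has a presentation with no more relations than generators.

\begin{lemma}\label{lem:balanced}
A finitely generated $\OL[\Delta]$-module $H$ is balanced if
$$\dim_kH^1(\Delta,H^\vee)[\varpi]\le\rank_\OL H_\Delta .$$
\end{lemma}

\begin{proof}
A minimal presentation has $\dim_k H_\Delta/\varpi$ generators. The number of its relations is
$$\dim_k\Tor_1^{\OL[\Delta]}(H,k)=\dim_kH_1(\Delta,H)/\varpi+\dim_kH_\Delta[\varpi],$$
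and $H_1(\Delta,H)$ is dual to $H^1(\Delta,H^\vee)$.
\end{proof}

We quote the following case of~\cite[Prop.~2.3]{CG18}.

\begin{prop}\label{prop:patch}
Let $R$ be a complete Noetherian local $\OL$-algebra with residue field $k$, let $H$ be an $R$-module which is finite over $\OL$, and let $d\ge1$. Put $S_N=\OL[(\Z/p^N)^d]$. Suppose that for each $N\ge1$ we are given
\begin{enumerate}
\item an $S_N$-algebra $R_N$ which is a quotient of $\OL[[t_1,\dots,t_{d-1}]]$, with $R_N\otimes_{S_N}\OL\cong R$;
\item an $R_N$-module $H_N$, finite and balanced over $S_N$, with $H_N\otimes_{S_N}\OL\cong H$ as $R$-modules.
\end{enumerate}
Then $H$ is free over $R$.
\end{prop}

\section{Galois deformations}\label{sec:def}

Write $\ad^0$ for $\mathfrak{sp}_4(k)$ with the adjoint action of $\rbar$.

\begin{assumption}\label{ass}
The representation $\rbar:G_\Q\to\GSp_4(k)$ is continuous and absolutely irreducible, and satisfies the following conditions.
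\begin{enumerate}
\item $\nu(\rbar)=\overline\eps^{1-j}$ with $2\le j<p-1$, and $\rbar$ is odd, so that $j$ is even.
\item $\rbar|G_p$ contains an unramified isotropic plane, on which $\Frob_p$ has eigenvalues $\alpha,\beta \in k$ satisfying~\eqref{eq:generic}.
\item Each prime $x\ne p$ at which $\rbar$ ramifies has one of the following types.
\begin{itemize}
\item[{\bf U}$i$:] $\rbar(I_x)$ is generated by a unipotent element $u$, with $u-1$ of rank $i\in\{1,2,3\}$.
\item[{\bf H}:] $\rbar|I_x$ is absolutely irreducible, and $p\nmid x^4-1$.
\end{itemize}
\item $\zeta_p\notin\Q(\ad^0)$.
\item For each $N \geq 1$ there is a $\sigma\in G_{\Q(\zeta_{p^N})}$ such that $\rbar(\sigma)$ has distinct eigenvalues and $\sigma$ has a non-zero fixed vector in every irreducible $G_{\Q(\zeta_{p^N})}$-submodule of $\ad^0$.
\end{enumerate}
\end{assumption}

Conditions (4) and (5) are H1 and H2 of~\cite[\S4]{CG20}; we do not need H3. The further ramification type {\bf P} listed there has ramified similitude, so it is excluded by~(1).

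Fix an odd prime $x_0\ne p$, unramified in $\rbar$, such that $x_0 \bmod p$ is neither $1$ nor a ratio of two eigenvalues of $\rbar(\Frob_{x_0})$. Such primes exist, because (4) provides an element with $\rbar$ scalar and $\overline\eps\neq1$. We have $H^0(G_{x_0},\ad^0(1))=0$, so all classes in $H^1(G_{x_0},\ad^0)$ are unramified. Hence every lift of $\rbar|G_{x_0}$ with unramified similitude is unramified. Let $S$ consist of $x_0$ and the primes in~(3).

Choose a geometric Frobenius element $\phi\in G_p$ with $\eps(\phi)=1$. The eigenvalues $\alpha^{\pm1},\beta^{\pm1}$ of $\rbar(\phi)$ are distinct. So any lift $r$ of $\rbar$ to a complete local ring is a sum of four eigenlines for $r(\phi)$. Let $V_\alpha$ and $V_\beta$ be those whose eigenvalues lift $\alpha$ and $\beta$.

A \emph{Taylor--Wiles set of level $N$} is a finite set $Q$ of primes $x\equiv1\bmod p^N$ outside $S$, each equipped with an element $s_x\in\widehat\tor(k)$ which is conjugate to $\rbar(\Frob_x)$ and has distinct eigenvalues. For $x\in Q$, any lift of $\rbar|G_x$ to a ring $R$ is conjugate to a unique homomorphism $G_x\to\widehat\tor(R)$ lifting $s_x$ (see~\cite[\S5.1]{GTi}). By class field theory this gives a character $\chi_x:\tor(\Q_x)\to R^\times$. Let $\Delta_x$ be the quotient of $\F_x^\times$ of order $p^N$, viewed as a quotient of $\tor(\Z_x)$ through $\mu$. Put $\Delta_Q=\prod_{x\in Q}\Delta_x$.

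\begin{df}\label{df:min}
A deformation $r$ of $\rbar$ is \emph{minimal outside $Q$} if the following hold.
\begin{enumerate}
\item $\nu(r)=\eps^{1-j}$, and $r$ is unramified outside $S\cup Q\cup\{p\}$.
\item If $x$ has type {\bf U}$i$ and $\tau$ generates the maximal pro-$p$ quotient of $I_x$, then $r(\tau)$ has the same Jordan form as $\rbar(\tau)$. Equivalently~\cite[\S2.4.4]{CHT}, for each $n \geq 1$ the minors of $(r(\tau)-1)^n$ of size greater than $\rank(\rbar(\tau)-1)^n$ vanish.
\item $I_p$ acts trivially on $V_\alpha$ and on $V_\beta$.
\item For $x\in Q$, the restriction of $\chi_x$ to $\tor(\Z_x)$ factors through $\Delta_x$.
\end{enumerate}
\end{df}

Since $\phi$ and $I_p$ generate $G_p$ topologically and $\alpha\beta\ne1$, condition (3) says that $r|G_p$ contains an isotropic plane which is the sum of two unramified characters lifting the given ones. So for $Q=\emptyset$ we recover the minimal deformations of~\cite{CG20}.

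These conditions cut out a quotient $R_Q$ of the universal deformation ring, and we put $\Rmin=R_\emptyset$. The characters $\chi_x$ make $R_Q$ an $\OL[\Delta_Q]$-algebra, with $R_Q\otimes_{\OL[\Delta_Q]}\OL=\Rmin$. By the symplectic version of Carayol's lemma~\cite[Lemma~7.1.1]{GG}, a deformation of $\rbar$ descends to any closed local subalgebra containing its traces and similitudes. In particular $R_Q$ is topologically generated by traces of Frobenius elements.

\begin{prop}\label{prop:tw}
There is a $d\ge1$ such that, for every $N$, some Taylor--Wiles set $Q$ of level $N$ has $d$ elements and makes $R_Q$ a quotient of $\OL[[t_1,\dots,t_{d-1}]]$.
\end{prop}

\begin{proof}
Let $\mathfrak t\subset\mathfrak{sp}_4$ be the diagonal subalgebra. The reduced tangent space of $R_Q$ lies in a Selmer group $H^1_Q(\ad^0)$, whose local conditions $L_x\subset H^1(G_x,\ad^0)$ are as follows.

For $x\notin Q\cup\{p\}$ we take the unramified classes. For type {\bf U}$i$ this is justified by~(2), as $\mathfrak{sp}_4$ is a direct summand of $\mathfrak{gl}_4$. For type {\bf H} we have $(\ad^0)^{I_x}=0$, and so $H^1(G_x,\ad^0)=0$.

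For $x\in Q$ we have $H^1(G_x,\ad^0)=\Hom(G_x,\mathfrak t)$, and $L_x$ consists of the homomorphisms sending $I_x$ into the line spanned by $d\mu$. Thus $\dim L_x=h^0(G_x,\ad^0)+1$.

At $p$, choose a symplectic basis of eigenvectors for $\rbar(\phi)$. Let $\mathfrak u$ be the nilpotent radical of the parabolic subalgebra stabilizing $V_\alpha\oplus V_\beta$, and put $\mathfrak s=\mathfrak t+\mathfrak u$. Then $L_p$ is the image of the classes in $H^1(G_p,\mathfrak s)$ which become unramified in $H^1(G_p,\mathfrak t)$. The eigenvalues $\alpha^2,\alpha\beta,\beta^2$ of $\phi$ on $\mathfrak u$ differ from $1$, so $h^0(\mathfrak u)=h^2(\mathfrak u)=0$ and $h^1(\mathfrak u)=3$. From the exact sequence
$$0\to H^0(\mathfrak s)\to\mathfrak t\to H^1(\mathfrak u)\to H^1(\mathfrak s)\to H^1(\mathfrak t)$$
we get $\dim L_p\le 2+(3-2+h^0(\mathfrak s))\le h^0(G_p,\ad^0)+3$.

As $\rbar$ is odd, $h^0(G_\infty,\ad^0)=4$. Neither $\ad^0$ nor $\ad^0(1)$ has global invariants. The Greenberg--Wiles formula now gives
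$$\dim H^1_Q(\ad^0)\le\dim H^1_{Q^\perp}(\ad^0(1))+\#Q-1,$$
where $H^1_{Q^\perp}$ is the dual Selmer group. Let $d$ be its dimension for $Q=\emptyset$; then $d\ge1$. Each prime added to $Q$ imposes one linear condition on this group. So it suffices to find a prime which removes the non-zero class of a given cocycle $c$.

Let $F_N=\Q(\ad^0,\zeta_{p^N})$. By Assumption~\ref{ass}(4), some central element of $\mathrm{Gal}(F_N/\Q)$ acts on $\ad^0(1)$ by a scalar other than $1$. Hence $H^1(F_N/\Q,\ad^0(1))=0$, and $c(G_{F_N})$ spans a non-zero submodule. Take $\sigma$ as in Assumption~\ref{ass}(5). This submodule has non-zero projection to $(\ad^0)^\sigma$, so $c(\tau\sigma)=c(\tau)+c(\sigma)$ has non-zero projection $v$ for some $\tau\in G_{F_N}$. Note that $\rbar(\tau)$ is scalar. Choose $x$ with Frobenius $\tau\sigma$ in the field cut out by $\rbar$, $\zeta_{p^N}$ and $c$. The Weyl conjugates of $d\mu$ span $\mathfrak t$. We can therefore choose $s_x$, and with it the identification $(\ad^0)^\sigma\cong\mathfrak t$, so that $v$ is not orthogonal to $d\mu$. Then $c|G_x\notin L_x^\perp$.
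\end{proof}

\section{The Siegel threefolds}

\subsection{Levels and cohomology}\label{sec:level}
Define $K=\prod K_x\subset G(\A^\infty)$ as follows. For $x$ of type {\bf U}1, {\bf U}2 or {\bf U}3, let $K_x$ be the paramodular, Klingen parahoric or Iwahori subgroup respectively. For $x$ of type {\bf H} and for $x=x_0$, take the principal congruence subgroup of level $x$. Elsewhere take $G(\Z_x)$. The group $K$ is neat. Let $K_0(Q)\subset K$ be obtained by putting Iwahori subgroups at the primes in $Q$, and let $K_1(Q)$ be the kernel of $K_0(Q)\to\Delta_Q$.

Let $Y$ and $Y_i(Q)$ be the corresponding Siegel threefolds over $\OL$, with smooth projective toroidal compactifications $X$ and $X_i(Q)$~\cite{FC,Lan}. We use the same cone decomposition for $i=0$ and $i=1$, so that $X_1(Q)\to X_0(Q)$ is finite. The monodromy around a boundary divisor is unipotent, and so has trivial image in the $p$-group $\Delta_Q$. By purity, the map is \'etale with group $\Delta_Q$.

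Let $\mathcal E$ be the Hodge bundle, put $\omega(j,l)=\Sym^{j-l}\mathcal E\otimes\det^l\mathcal E$, and let $(-\infty)$ denote the twist by the ideal of the boundary $\partial X$. We write $\W=\omega(j,2)$ and $\Ws=\W(-\infty)$. A subscript indicates a tensor product over $\OL$. Statements about $X$ or $Y$ in this section hold at every neat level prime to~$p$.

\begin{theorem}[Lan--Suh]\label{thm:ls}
\leavevmode
\begin{enumerate}
\item If $4\le j\le p$, then $H^2(X,\omega(j,2)(-\infty)_k)=0$.
\item If $l\ge4$ and $0\le j-l\le p-4$, then $H^1(X,\omega(j,l)(-\infty)_k)=0$.
\end{enumerate}
\end{theorem}

These are cases of~\cite[Cor.~7.24]{LS}. For (1) take the dominant weight $(j-4,0)$, the parallel weight $(1,1)$ and the Kostant representative of length two. For (2) take $(j-l,0)$, $(l-3,l-3)$ and the representative of length three.

Some power of the Hasse invariant lifts to $\Z_p$, because $\det\mathcal E$ is ample on the minimal compactification. Given $n$, let $A$ be the $p^{n-1}$-th power of such a lift. Its weight $(w,w)$ is divisible by $(p-1)p^{n-1}$. Modulo $p^n$, it is invariant under prime-to-$p$ isogenies and has $q$-expansion $1$. By Theorem~\ref{thm:ls}(2), multiplication by $A$ is an injection
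\begin{equation}\label{eq:hasse}
H^0(X,\Ws_{\OL/\varpi^n})\hookrightarrow H^0(X,\omega(j+w,2+w)(-\infty))/\varpi^n .
\end{equation}

\subsection{Hecke operators away from \texorpdfstring{$p$}{p}}
The Hecke algebra away from $p$ acts on all these cohomology groups by pullback and trace (see~\cite[\S3]{BCGP}), and it commutes with~\eqref{eq:hasse}. We scale a correspondence of similitude $x^c$ by $x^{-3c}$. At a spherical prime $x$, let $T_{x,1}$, $T_{x,2}$ and $S_x$ be the operators with elementary divisors $(1,1,x,x)$, $(1,x,x,x^2)$ and $(x,x,x,x)$. The Hecke polynomial is
$$P_x(t)=t^4-T_{x,1}t^3+\big(xT_{x,2}+(x+x^3)S_x\big)t^2-x^3S_xT_{x,1}t+x^6S_x^2 .$$
In weight $(j,l)$ we have $S_x=x^{j+l-6}\langle x\rangle$, where $\langle x\rangle$ is the central diamond operator.

Let $\m$ be the maximal ideal of the abstract Hecke algebra outside $S\cup\{p\}$ modulo which $P_x(t)\equiv\det(t-\rbar(\Frob_x))$ and $x^3S_x\equiv x^{j-1}$. At the levels $K_i(Q)$ the operators $\langle x\rangle$ act through a group of order prime to $p$, so they become trivial after localization.

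For $x\in Q$ and $\lambda$ a dominant cocharacter of $\tor$, let $U_{x,\lambda}$ be the operator at level $K_i(Q)$ attached to $\lambda(x)$. These operators commute with one another and with $\Delta_Q$. Let $\m_Q$ be the maximal ideal which agrees with $\m$ outside $Q$ and modulo which $U_{x,\lambda}\equiv\lambda(s_x)$.

\begin{lemma}\label{lem:boundary}
For $\Lambda=\OL$ or $E/\OL$, the map $H^i(X,\Ws_\Lambda)_\m\to H^i(X,\W_\Lambda)_\m$ is bijective for $i=0$ and injective for $i=1$. This remains true if finitely many primes are omitted from $\m$.
\end{lemma}

\begin{proof}
By d\'evissage and Nakayama's lemma it suffices to show that $H^0(\partial X,\W_{\kbar})_\m=0$. The scheme $\partial X_{\kbar}$ is reduced. The reduced fibre over a point cusp of the minimal compactification is proper and connected, and $\W$ is trivial on each of its components. It meets the closure of a Klingen stratum, that is, a stratum of toric rank one. So a section is determined by its restriction to the Klingen strata.

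At principal level, these strata are universal elliptic curves over modular curves. On their closures, $\mathcal E$ is an extension of the trivial bundle by the Hodge bundle $\omega$ of the modular curve. Hence $\W$ has a filtration, stable under isogenies, with graded pieces $\omega^2,\dots,\omega^j$. Pass to the limit over all levels prime to $p$. The sections on the Klingen strata then have a finite filtration whose graded pieces embed in representations of $G(\A^{\infty,p})$ induced from the Klingen parabolic. The inducing representations of $\GL_1\times\GL_2$ consist of functions on ray class groups tensored with elliptic modular forms. So every system of Hecke eigenvalues which occurs belongs to a Galois representation $\overline\rho\otimes(\chi_1\oplus\chi_2)$, with $\dim\overline\rho=2$. Since $\rbar$ is absolutely irreducible, $\m$ does not occur.
\end{proof}

\subsection{Hecke operators at \texorpdfstring{$p$}{p}}\label{sec:heckep}
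Remove from $Y$ the points of the special fibre of $p$-rank zero, and call the result $Y^\circ$. These points have codimension two in the special fibre. So by Koecher's principle~\cite{Lan16}, the sections of $\W_{E/\OL}$ over $X$, $Y$ and $Y^\circ$ are the same.

Let $T(p^c)$ be the sum of all the integral double cosets of similitude $p^c$. The following is the usual Serre--Tate estimate; much more general results are proved in~\cite{Pil20,FP}.

\begin{lemma}\label{lem:heckep}
Let $j\ge l\ge2$. The operator $T(p^c)$ extends from the generic fibre to an endomorphism of $H^i(Y^\circ,\omega(j,l)_\Lambda)$, which is functorial in the $\OL$-module $\Lambda$ and commutes with the Hecke operators away from $p$.
\end{lemma}

\begin{proof}
Let $\mathcal A/Y^\circ$ be the universal abelian surface. Let $C$ be the closure of the generic fibre in the projective scheme of Lagrangian subgroups $J\subset\mathcal A[p^c]$. It has two maps $\pi_1,\pi_2$ to $Y^\circ$, given by $\mathcal A$ and $\mathcal A/J$. The map $\pi_1$ is finite. Indeed, in positive $p$-rank the local-local part of the $p$-divisible group has dimension at most one, so there are only finitely many subgroups of given order. Pullback along the isogeny followed by the trace gives a map
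$$\pi_{1*}\pi_2^*\,\omega(j,l)\to\omega(j,l)[1/p].$$
It suffices to show that its image lies in $p^{3c}\omega(j,l)$. As $Y^\circ$ is smooth, we may check this on completed local rings at ordinary points.

Let the multiplicative part of $J$ be $\mu_{p^s}\times\mu_{p^t}$, with $s\le t$. Let $q_{ab}$ and $q'_{ab}$ be Serre--Tate coordinates for $\mathcal A$ and $\mathcal A/J$, in bases which diagonalize the isogeny. By~\cite{Kat81}, the equations of $C$ are
$$(q'_{11})^{p^{c-s}}=q_{11}^{p^s},\qquad (q'_{12})^{p^{c-t}}=q_{12}^{p^s},\qquad (q'_{22})^{p^{c-t}}=q_{22}^{p^t}.$$
So the trace is divisible by $p^{3c-s-2t}$. The isogeny acts on $\mathcal E$ by $\diag(p^s,p^t)$, and its action on $\omega(j,l)$ is therefore divisible by $p^{js+lt}$. The total exponent is $3c+(j-1)s+(l-2)t\ge3c$.
\end{proof}

In weight $(j,2)$ we thus have the operators
$$T=T_{p,1}=T(p),\qquad Q_2=pT_{p,2}+(p+p^3)S_p=T(p)^2-T(p^2)-p^{j-2}\langle p\rangle .$$
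By~\eqref{eq:hasse}, a cusp form modulo $\varpi^n$ is, on the ordinary locus, the reduction of a meromorphic form $\widetilde F/A$ in characteristic zero. Hence $T$ and $Q_2$ commute on such forms, and they act on $q$-expansions by the classical formulas.

If an $\OL[T,Q_2]$-module is a union of submodules which are finite over $\OL$, let $e$ be the projector onto its localization at the maximal ideal defined by $T\equiv\alpha+\beta$ and $Q_2\equiv\alpha\beta$. Using Lemma~\ref{lem:boundary}, we put
$$M_Q=e\,H^0(X_1(Q),\Ws_{E/\OL})_{\m_Q}=e\,H^0(Y_1(Q)^\circ,\W_{E/\OL})_{\m_Q}.$$
Thus $M_\emptyset=M$.

\section{Galois representations over Hecke algebras}\label{sec:galois}

\subsection{Regular weights}
The following is due to Taylor, Laumon, Weissauer, Sorensen, Mok and others; see~\cite[Thm.~3.5]{Mok} or~\cite[Thm.~2.7.1]{BCGP}.

\begin{theorem}\label{thm:regular}
Let $\pi$ be a cuspidal automorphic representation attached to an eigenform of weight $(j',l')$, with $j'\ge l'\ge3$, of level prime to $p$ and trivial central diamond character. There is a semisimple representation $r_\pi:G_\Q\to\GSp_4(\Qbar_p)$ of similitude $\eps^{3-j'-l'}$ such that $r_\pi(\Frob_x)$ has characteristic polynomial $P_x$ at each good prime $x\neq p$. If $r_\pi$ is irreducible, then it is compatible with the local Langlands correspondence at all $x\ne p$. It is then also crystalline at $p$, with Hodge--Tate weights $0$, $l'-2$, $j'-1$, $j'+l'-3$, and crystalline Frobenius has characteristic polynomial $P_p$.
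\end{theorem}

\subsection{Non-regular weights}

\begin{theorem}\label{thm:lg}
Let $Q$ be a Taylor--Wiles set, possibly empty. There is a homomorphism of $\OL[\Delta_Q]$-algebras $R_Q\to\End_\OL(M_Q)$ which takes the characteristic polynomial of $\Frob_x$ to $P_x$ for all $x\notin S\cup Q\cup\{p\}$.
\end{theorem}

\begin{proof}
Since $R_Q$ is generated by traces, it is enough to construct the action on $M_Q[\varpi^n]$ for each $n$. By~\eqref{eq:hasse} this module embeds in $\mathcal S/\varpi^n$, where
$$\mathcal S=H^0(X_1(Q),\omega(j+w,2+w)(-\infty))_{\m_Q}.$$
Let $\T'\subset\End_\OL(\mathcal S)$ be generated by the operators outside $S\cup Q\cup\{p\}$. The space $\mathcal S\otimes\C$ is a sum of spaces of invariants in cuspidal representations $\pi$, and $\T'$ acts on each summand by a character. Each $r_\pi$ lifts $\rbar$, and by Carayol's lemma they come from a lift $r':G_\Q\to\GSp_4(\T')$. We check that $r'$ satisfies Definition~\ref{df:min} modulo the annihilator of $M_Q[\varpi^n]$. Condition~(1) holds because $\eps^{w}\equiv1\bmod p^n$.

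Let $x$ have type {\bf U}$i$. Then $\pi_x$ has Iwahori invariants, so $r_\pi(I_x)$ is unipotent. The monodromy has rank at most two if $\pi_x$ has Klingen invariants, and at most one if it has paramodular invariants (\cite[Tables~A.7, A.15]{RS}, \cite[\S4.5]{Sor}). A nilpotent element of $\mathfrak{sp}_4$ of rank at most two has square zero. So the minors in condition~(2) vanish for every $\pi$, and hence in $\T'$.

Let $x\in Q$. The part of $\pi_x^{K_1(Q)_x}$ on which the $U_{x,\lambda}$ are invertible embeds in the Jacquet module of $\pi_x$. The embedding is $\tor(\Z_x)$-equivariant, and $U_{x,\lambda}$ corresponds to $\lambda(x)$ up to a power of $x$. Let $\chi$ be a character of $\tor(\Q_x)$ which occurs in the $\m_Q$-part. Local-global compatibility shows that $\chi$ is a Weyl conjugate of the character $\chi_x$ of $r_\pi$, up to an unramified character whose values are powers of $x$. Both $\chi$ and $\chi_x$ reduce to $s_x$, whose stabilizer in the Weyl group is trivial. So they agree on $\tor(\Z_x)$. Thus $\tor(\Z_x)$ acts on $\mathcal S$ through the character $\chi_x$ of $r'$. This proves condition~(4), and shows that the two actions of $\Delta_Q$ agree.

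It remains to prove condition~(3). Let $\mathcal S_\beta$ be the summand of $\mathcal S$ on which the eigenvalues of $T_{p,1}$ reduce to $\beta$, and let $\pi$ contribute to it. The two lowest Hodge--Tate weights of $r_\pi$ are $0$ and $w>0$, and the trace of crystalline Frobenius reduces to $\beta$. By weak admissibility, exactly one eigenvalue is a unit, it reduces to $\beta$, and its eigenline corresponds to an unramified line in $r_\pi|G_p$. This line must be $V_\beta$. So if $\mathfrak j\subset\T'$ is the smallest ideal modulo which $I_p$ acts trivially on $V_\beta$, then $\mathfrak j\mathcal S_\beta=0$. By Theorem~\ref{thm:doubling} below, the $\T'$-linear map
\begin{equation}\label{eq:doubling}
M_Q[\varpi^n]\longrightarrow\mathcal S/\varpi^n\longrightarrow\mathcal S_\beta/\varpi^n
\end{equation}
is injective. Therefore $\mathfrak j$ kills $M_Q[\varpi^n]$. The same argument applies to $\alpha$.
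\end{proof}

\section{Cohomology at Taylor--Wiles level}

\subsection{Old forms}

\begin{lemma}\label{lem:old}
For $\Lambda=k$ or $E/\OL$ and all $i$, pullback followed by localization is an isomorphism
$$H^i(X,\Ws_\Lambda)_\m\longrightarrow H^i(X_0(Q),\Ws_\Lambda)_{\m_Q}.$$
In particular $M_Q^{\Delta_Q}\cong M$, compatibly with the Hecke operators outside $S\cup Q$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Iwahori--Hecke algebra of $\prod_{x\in Q}G(\Q_x)$ over $\OL$. Let $X_*$ and $W$ be the cocharacter lattice and the Weyl group of this product. The $\mathcal H$-module $V=H^i(X_0(Q),\Ws_\Lambda)$ is a union of finite submodules. The index $[K:K_0(Q)]\equiv\#W$ is prime to $p$, so the cohomology at level $K$ is $e_KV$ for an idempotent $e_K\in\mathcal H$.

By Bernstein's presentation~\cite{HKP}, the $U_{x,\lambda}$ and their inverses generate a subalgebra $\OL[X_*]$. The centre of $\mathcal H$ is $\mathcal Z=\OL[X_*]^W$, and it acts on $e_KV$ through the Satake isomorphism. All normalizing factors here are powers of primes in $Q$, so they are $1$ modulo $p$. Let $\mathfrak n\subset\OL[X_*]$ be the maximal ideal given by $(s_x)_{x\in Q}$. It is enough to show that $(e_KV)_{\mathfrak n\cap\mathcal Z}\to V_{\mathfrak n}$ is bijective.

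Both sides are exact in $V$, so we may assume that $\varpi V=0$. Now $\mathcal H/\varpi=k[X_*\rtimes W]$, and $e_K$ is the projector onto the $W$-invariants. The ideals $w\mathfrak n$ are distinct. Hence $V_{\mathfrak n\cap\mathcal Z}=\bigoplus_{w \in W}V_{w\mathfrak n}$, and $W$ permutes the summands simply transitively. The invariants therefore project isomorphically onto $V_{\mathfrak n}$.

For $i=0$ the isomorphism commutes with $T$ and $Q_2$, and the last assertion follows.
\end{proof}

\subsection{Balanced modules}
Put $\mathcal V^i=H^i(X_0(Q),\Ws)_{\m_Q}\otimes E$. The operators $T$ and $Q_2$ act on it through the correspondences on the generic fibre.

\begin{prop}\label{prop:mult}
As a $\C[T,Q_2]$-module, $\mathcal V^1\otimes\C$ is a subquotient of $\mathcal V^0\otimes\C$.
\end{prop}

\begin{proof}
For a discrete automorphic representation $\pi$ of $G$, let $H^i(\pi_\infty)$ denote the $\overline\partial$-cohomology of $\pi_\infty$ with coefficients in the representation defining $\W$. We quote three facts.

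(a) There is a Hecke equivariant map
$$\bigoplus_\pi(\pi^\infty)^{K_0(Q)}\otimes H^i(\pi_\infty)\longrightarrow H^i(X_0(Q),\W_\C),$$
where the sum runs over the discrete spectrum with multiplicities. Its image contains that of $H^i(X_0(Q),\Ws_\C)$~\cite[Thm.~2.7]{Har}. For $i=0$ it is the inclusion of the square integrable holomorphic forms.

(b) Let $\{\pi_0,\pi_1\}$ be the $L$-packet consisting of the holomorphic and generic limits of discrete series with parameter $(j-1,0)$ and the appropriate central character. Then $H^0(\pi_0)$ and $H^1(\pi_1)$ have dimension one. If $H^1(\pi_\infty)\ne0$, then $\pi_\infty$ has the infinitesimal character of this packet. If moreover $\pi_\infty$ is essentially tempered, then $\pi_\infty=\pi_1$ (\cite[Thms.~3.4, 3.5]{Har}, \cite[Thm.~3.2.1]{BHR}).

(c) Suppose that $\pi_\infty$ has this infinitesimal character. By Arthur's classification, either $\pi$ transfers to a cuspidal representation of $\GL_4$, or its Hecke eigenvalues belong to a reducible Galois representation. In the first case, every member of the global $L$-packet of $\pi$ occurs exactly once in the discrete spectrum~\cite[Lemma~2.9.1, Thm.~2.9.3]{BCGP}.

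By Lemma~\ref{lem:boundary}, $\mathcal V^1\otimes\C$ is a subquotient of the $\m_Q$-part of the sum in (a) for $i=1$. Let $\pi$ contribute to that part. Since $\rbar$ is absolutely irreducible, the transfer of $\pi$ is cuspidal. It is algebraic up to twist, so it is essentially tempered at infinity by Clozel's purity lemma~\cite[Lemme~4.9]{Clo}. Hence $\pi_\infty$ is essentially tempered, and so equals $\pi_1$. By (c), $\pi^\infty\otimes\pi_1$ and $\pi^\infty\otimes\pi_0$ each occur once. So the $\m_Q$-part of the sum for $i=1$ embeds in that for $i=0$. The latter embeds in $\mathcal V^0\otimes\C$ by Lemma~\ref{lem:boundary}.
\end{proof}

\begin{theorem}\label{thm:balanced}
If $H^2(X,\Ws_k)_\m=0$, then $M_Q^\vee$ is balanced over $\OL[\Delta_Q]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:old} and Nakayama's lemma, $H^2(X_0(Q),\Ws)_{\m_Q}=0$. Hence $\mathcal V^1$ surjects onto $H^1(X_0(Q),\Ws_{E/\OL})_{\m_Q}$.

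The module $M_Q$ is a direct summand of $H^0(Y_1(Q)^\circ,\W_{E/\OL})$, so the Hochschild--Serre spectral sequence gives an injection
$$\psi:H^1(\Delta_Q,M_Q)\hookrightarrow H^1(Y_0(Q)^\circ,\W_{E/\OL}).$$
It commutes with $T$, $Q_2$ and the operators defining $\m_Q$. Indeed, each of these correspondences at level $K_1(Q)$ is the pullback, along either projection, of the one at level $K_0(Q)$. The covering is \'etale over all of $X_0(Q)$ and $M_Q$ consists of cusp forms, so $\psi$ factors through $H^1(X_0(Q),\Ws_{E/\OL})$. Its image therefore lies in the image of the $\m_Q$-part of this group, which is the image of the $\OL[T,Q_2]$-linear map
$$\mathcal V^1\to H^1(Y_0(Q)^\circ,\W_E)\to H^1(Y_0(Q)^\circ,\W_{E/\OL}).$$

By Proposition~\ref{prop:mult} the projector $e$ is defined on $\mathcal V^1$, and we have shown that $H^1(\Delta_Q,M_Q)$ is a subquotient of $e\mathcal V^1$ as an $\OL$-module. So
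$$\dim_kH^1(\Delta_Q,M_Q)[\varpi]\le\dim_Ee\mathcal V^1\le\dim_Ee\mathcal V^0=\rank_\OL(M_Q^\vee)_{\Delta_Q},$$
and Lemma~\ref{lem:balanced} applies.
\end{proof}

\section{\texorpdfstring{$q$}{q}-expansions and doubling}

\subsection{The operators at \texorpdfstring{$p$}{p}}
We use the classical block form of $G$ and put $\rho=\Sym^{j-l}\otimes\det^l$. Over $\C$, a form of weight $(j,l)$ and level prime to $p$ is a function $F(\Omega,g)$ of a point $\Omega=\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$ of the Siegel upper half space and an element $g\in G(\A^{\infty,p})$. For $\gamma=\left(\begin{smallmatrix}*&B\\C&D\end{smallmatrix}\right)\in G(\Q)$ with $\nu(\gamma)>0$, put
$$(F|\gamma)(\Omega,g)=\rho\big(\nu(\gamma)(C\Omega+D)^{-1}\big)F(\gamma\Omega,\gamma g).$$
Then $F|\gamma=F$ if $\gamma\in G(\Z_{(p)})$, and the Hecke operators at $p$ are sums of terms $\nu(\gamma)^{-3}F|\gamma$. Write
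$$F(\Omega,g)=\sum_{\xi=(n,r,m)}a(F;g,\xi)\,q^n\zeta^r{q'}^m,\qquad (q,\zeta,q')=(e^{2\pi i\tau},e^{2\pi iz},e^{2\pi i\tau'}).$$
Here $n,r,m\in\Z_{(p)}$, and we identify $\xi$ with the quadratic form of matrix $\left(\begin{smallmatrix}n&r/2\\r/2&m\end{smallmatrix}\right)$. The coefficients are homogeneous polynomials of degree $j-l$ in the standard basis vectors $e_1,e_2$. They are zero by convention if $\xi$ is not $p$-integral.

The coefficients are also defined for forms over $\kbar$, and the function $(g,\xi)\mapsto a(F;g,\xi)$ determines $F$~\cite[Ch.~V]{FC}. We call any function of this shape an \emph{expansion}. The translate $gF$ is again a form of level prime to $p$, with $a(gF;1,\xi)=a(F;g,\xi)$. For $D\in\GL_2(\Z)$ we have
\begin{equation}\label{eq:equiv}
a\big(F;\diag({}^tD^{-1},D)g,\,D\xi\,{}^tD\big)=\rho(D)\,a(F;g,\xi).
\end{equation}

For each line $\ell\subset\F_p^2$, choose a matrix $D_\ell$ of determinant $p$ whose rows span the preimage of $\ell$ in $\Z^2$. The form $\xi_\ell=p^{-1}D_\ell\,\xi\,{}^tD_\ell$ is $p$-integral exactly when $\xi\bmod p$ vanishes on $\ell$. Let $\iota(\xi)\in\{0,1,2,p+1\}$ be the number of such lines. Put $\gamma_0=\diag(1,1,p,p)$ and $\gamma_\ell=\diag(p\,{}^tD_\ell^{-1},D_\ell)$. We define three operators on expansions by the following formulas, for $p$-integral $\xi$:
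\begin{align*}
a(UF;g,\xi)&=a(F;\gamma_0g,p\xi),\\
a(ZF;g,\xi)&=\sum_\ell\Sym^{j-l}(pD_\ell^{-1})\,a(F;\gamma_\ell g,\xi_\ell),\\
a(X_2F;g,\xi)&=p^{j-2}(\iota(\xi)-1)\,a(F;g,\xi).
\end{align*}

\begin{lemma}\label{lem:formulas}
The following hold modulo $\varpi$.
\begin{enumerate}
\item On cusp forms of weight $(j,2)$ fixed by $\langle p\rangle$, we have $T=U+Z$ and $Q_2=UZ+X_2$. In weight $(j+w,2+w)$, we have $T_{p,1}=U$.
\item On all expansions, $U$ commutes with $UZ$, and we have $UX_2=0$ and $X_2^3=X_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \S\ref{sec:heckep} we may compute in characteristic zero. Take the usual coset representatives~\cite[Ch.~3]{And}, with $C=0$ and $B$ divisible by the level. For $T_{p,1}$, the block $D$ is $p$, $D_\ell$ or $1$, with $p^3$, $p$ or $1$ choices of $B$ respectively. For $T_{p,2}$, it is $pD_\ell$ with $p^3$ choices, $D_\ell$ with one choice, or $p$ with $B$ running over the symmetric matrices of rank one modulo $p$. In this last case the sum over $B$ multiplies the coefficient at $\xi$ by $p\,\iota(\xi)-(p+1)$. We obtain
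\begin{align*}
T_{p,1}&=U+p^{l-2}Z+p^{j+l-3}V,\\
T_{p,2}&=p^{l-3}UZ+p^{j+l-6}(p\,\iota-p-1)\langle p\rangle+p^{j+2l-6}V_2,
\end{align*}
where $V$ and $V_2$ preserve integrality. Together with $S_p=p^{j+l-6}\langle p\rangle$, this gives (1).

The coefficient of $UZF$ at $(g,\xi)$ is a combination, independent of $g$ and $\xi$, of those of $F$ at the pairs $(\gamma_\ell\gamma_0g,\,D_\ell\,\xi\,{}^tD_\ell)$, whose second entries are all $p$-integral. As $\gamma_0$ commutes with $\gamma_\ell$, the operator $U$ commutes with $UZ$. Finally $\iota(p\xi)-1=p$, and $\iota(\xi)-1$ is always $0$ or $\pm1$ modulo~$p$.
\end{proof}

\subsection{Jacobi forms of index divisible by \texorpdfstring{$p$}{p}}
In this subsection all forms are over $\kbar$, of arbitrary level prime to $p$. For $F$ of weight $(j,2)$, let $c_F(n,r,m)$ be the coefficient of $e_2^{j-2}$ in $a(F;1,(n,r,m))$. For fixed $n$ and $m$, it vanishes for all but finitely many $r$.

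\begin{lemma}\label{lem:jacobi}
If $p\mid m$, then
$$f_m(F)=\sum_n\Big(\sum_{p\mid r}c_F(n,r,m)\Big)q^n$$
is the $q$-expansion of an elliptic modular form of weight $p+1$ and level prime to $p$.
\end{lemma}

\begin{proof}
We may assume that $F$ has principal level $N\ge3$ and that $Nm\in\Z$. The Klingen stratum $\tau'=i\infty$ is the universal elliptic curve $\mathscr E$ over the open modular curve $\mathscr C$ of level $N$. Recall that $F$ has a Fourier--Jacobi expansion along it (\cite[Ch.~V]{FC}, \cite[\S7.1.2]{Lan}). The coefficient of index $m$ is a section of $\mathcal L^{Nm}\otimes\W$ on $\mathscr E$, where $\mathcal L$ is a line bundle, independent of $m$ and trivialized along the zero section. On $\mathscr E$ there is an exact sequence $0\to\omega\to\mathcal E\to\OL_{\mathscr E}\to0$, in which $\omega$ is spanned by $e_1$ over the Tate curve. This gives a quotient map $\W\to\omega^2$, and hence a section
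$$\varphi\in H^0(\mathscr E,\mathcal L^{Nm}\otimes\omega^2).$$
Along the zero section of the Tate curve, $\mathcal L$ is generated by ${q'}^{1/N}$, and
$$\varphi=\sum_{n,r}c_F(n,r,m)\,q^n\zeta^r\cdot{q'}^m.$$

Since $p\mid Nm$, the transition functions of $\mathcal L^{Nm}$ are $p$-th powers. So there is a well-defined connection relative to $\mathscr C$ for which $u^{Nm}$ is horizontal whenever $u$ is a local generator of $\mathcal L$. As $\Omega^1_{\mathscr E/\mathscr C}\cong\omega$, it gives maps
$$\nabla:\mathcal L^{Nm}\otimes\omega^i\to\mathcal L^{Nm}\otimes\omega^{i+1}.$$
On the Tate curve $\nabla=\zeta\,d/d\zeta$, up to a factor in $\F_p^\times$. Let $h$ be the Hasse invariant on $\mathscr C$. The restriction of $h\varphi-\nabla^{p-1}\varphi$ to the zero section is a section of $\omega^{p+1}$ on $\mathscr C$, with $q$-expansion
$$\sum_{n,r}(1-r^{p-1})\,c_F(n,r,m)\,q^n=f_m(F).$$
The construction commutes with $\SL_2(\Z/N)$. So the expansion at any other cusp is $f_m(gF)$ for some $g$, and it contains no negative powers of $q$.
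\end{proof}

Katz~\cite{Kat77} proved that $\theta=q\,d/dq$ does not kill an elliptic modular form over $\kbar$ which has weight prime to $p$ and is not divisible by $h$. Dividing a non-zero form of weight $p+1$ by the largest possible power of $h$ leaves weight $p+1$ or $2$. So $\theta$ is injective in weight $p+1$.

\begin{corr}\label{cor:key}
Let $F_1$ and $F_2$ have weight $(j,2)$, and let $p\mid m$. Suppose that
$$c_{F_1}(n,r,pm)=c_{F_2}(pn,r,m)$$
whenever $p\mid r$ and $p\nmid n$. Then the same identity holds whenever $p\mid r$.
\end{corr}

\begin{proof}
Let $\delta(n,r)$ be the difference of the two sides. The operator $U_p:\sum b(n)q^n\mapsto\sum b(pn)q^n$ preserves elliptic modular forms of weight $p+1$, since it is the reduction of $T_p$. By Lemma~\ref{lem:jacobi},
$$f_{pm}(F_1)-U_pf_m(F_2)=\sum_n\Big(\sum_{p\mid r}\delta(n,r)\Big)q^n$$
is a form of weight $p+1$. It is killed by $\theta$, so it is zero.

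For $b\in\Z_{(p)}$, the translation $z\mapsto z+b$ is induced by an element of $G(\A^{\infty,p})$, and it multiplies the coefficient at $(n,r,m)$ by the root of unity $e^{2\pi ibr}$. The translates of $F_1$ and $F_2$ satisfy the same hypothesis. Hence $\sum_{p\mid r}e^{2\pi ibr}\delta(n,r)=0$ for all $n$ and $b$. These roots of unity have order prime to $p$, so the characters $b\mapsto e^{2\pi ibr}$ remain distinct in $\kbar$. They are therefore linearly independent, and $\delta(n,r)=0$.
\end{proof}

\subsection{The doubling theorem}

\begin{theorem}\label{thm:doubling}
Let $F\in M_Q[\varpi]$, and suppose that $P(U)F=0$ for some $P\in k[t]$ with $P(\beta)\ne0$. Then $F=0$. Consequently the map~\eqref{eq:doubling} is injective. The same holds with $\alpha$ in place of $\beta$.
\end{theorem}

\begin{proof}
The injectivity of~\eqref{eq:doubling} can be checked on the $\varpi$-torsion. There it follows from the first assertion, because $A$ has expansion $1$ and $T_{p,1}$ acts on $\mathcal S/\varpi$ as $U$. The hypotheses are symmetric in $\alpha$ and $\beta$, so only the first assertion remains to be proved.

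By Lemma~\ref{lem:formulas}, on $M_Q[\varpi]$ we have
$$UT=U^2+UZ,\qquad UQ_2=U\cdot UZ,$$
and the right hand sides are operators on expansions which commute with $U$. So if $P(U)$ kills $F$, then $UP(U)$ kills $TF$ and $Q_2F$. The forms in the statement thus make up a subspace which is stable under $T$ and $Q_2$. If it is non-zero, then it contains some $F\neq0$ with $TF=(\alpha+\beta)F$ and $Q_2F=\alpha\beta F$. For this form,
$$(U-\alpha)(U-\beta)F=U^2F-UTF+Q_2F=X_2F .$$
Hence $U(U-\alpha)(U-\beta)F=0$. Since $P(\beta)\ne0$, it follows that $U(U-\alpha)F=0$. Substituting this in the last display, and using $T=U+Z$, we find
\begin{equation}\label{eq:eigen}
UF=\alpha F-\beta^{-1}X_2F,\qquad ZF=\beta F+\beta^{-1}X_2F .
\end{equation}

Evaluate the second equation at $\xi=(n,r,pm)$, where $p\mid r$ and $p\nmid n$. The only line on which $\xi \bmod p$ vanishes is the line $\ell$ spanned by $(0,1)$. So $X_2$ contributes nothing, and $Z$ contributes one term. We may take $D_\ell=\diag(p,1)$, and then $\gamma_\ell$ is $\gamma=\diag(1,p,p,1)$. Comparing coefficients of $e_2^{j-2}$, we get, for every $g$,
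\begin{equation}\label{eq:shift}
\beta\,c_{gF}(n,r,pm)=p^{j-2}c_{\gamma gF}(pn,r,m).
\end{equation}
By Corollary~\ref{cor:key}, this holds for \emph{all} $n$ as soon as $p$ divides $r$ and $m$. We claim that $U^2F=0$.

Suppose that $j>2$. Then~\eqref{eq:shift} gives $c_{gF}(p^2\xi)=0$ for all $g$ and all $p$-integral $\xi$. By~\eqref{eq:equiv}, the binary form $a(F;g,p^2\xi)$ vanishes at every point of $\mathbf P^1(\F_p)$. It has degree $j-2\le p$, so it is zero.

Suppose that $j=2$. By~\eqref{eq:equiv} we may exchange the roles of $n$ and $m$ in~\eqref{eq:shift}, provided that we replace $\gamma$ by $\gamma'=\diag(p,1,1,p)$. The product $\gamma'\gamma$ is the scalar $p$, which acts on $F$ as $\langle p\rangle=1$. So if $p^2$ divides $n$, $r$ and $m$, then
$$\beta^2c_{gF}(n,r,m)=\beta\,c_{\gamma gF}(pn,r,m/p)=c_{\gamma'\gamma gF}(n,r,m)=c_{gF}(n,r,m).$$
Since $\beta^2\neq1$, these coefficients vanish. This proves the claim.

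Now $\alpha UF=U^2F=0$, so~\eqref{eq:eigen} gives $X_2F=\alpha\beta F$. But $X_2^3=X_2$ and $\alpha\beta\notin\{0,1,-1\}$. Hence $F=0$, a contradiction.
\end{proof}

\section{Proofs of the modularity theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $H^2(X,\Ws_k)_\m=0$, by hypothesis if $j=2$ and by Theorem~\ref{thm:ls}(1) if $j\ge4$. For each $N$, choose $Q$ as in Proposition~\ref{prop:tw}, identify $\Delta_Q$ with $(\Z/p^N)^d$, and put $R_N=R_Q$ and $H_N=M_Q^\vee$. Then $H_N$ is an $R_N$-module by Theorem~\ref{thm:lg}, and it is balanced by Theorem~\ref{thm:balanced}. Lemma~\ref{lem:old} identifies its $\Delta_Q$-coinvariants with $M^\vee$. This identification is $\Rmin$-linear, because $R_Q$ is generated by traces of Frobenius elements.

By Proposition~\ref{prop:patch}, $M^\vee$ is free over $\Rmin$. It is non-zero, so $\Rmin\to\End_\OL(M)$ is injective. The image is generated by the coefficients of the polynomials $P_x$. Since $S_x$ acts by a scalar, this image is $\T$.
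\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume that $r$ takes values in $\GSp_4(\OL)$. The unramified plane is isotropic, since otherwise $\nu(r)$, and hence $\det r$, would be unramified at $p$. So $\nu(r)\eps^{j-1}$ is unramified everywhere, and is therefore trivial.

The perfect group $\Sp_4(\F_p)$ lies in the image of every $G_{\Q(\zeta_{p^N})}$. It acts absolutely irreducibly on $\ad^0$ and contains elements with distinct eigenvalues. This gives Assumption~\ref{ass}(5). By the classification of primitive symplectic groups containing a transvection~\cite{ADW}, the projective image of $\rbar$ is $\mathrm{PSp}_4$ or $\mathrm{PGSp}_4$ of a finite field. It has no cyclic quotient of order $p-1$, which gives Assumption~\ref{ass}(4).

Thus Theorem~\ref{thm:main} applies, and $r$ is a minimal deformation of $\rbar$. The corresponding homomorphism $\T\to\OL$ lies in the support of $M^\vee[1/p]$, which is dual to $e\,H^0(X,\Ws)_\m\otimes E$. So it is the system of eigenvalues of a cusp form of weight $(j,2)$.
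\end{proof}

\end{document}
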